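\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{coro}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\ra}{\rightarrow}
\newcommand{\mo}{\mathcal{O}}
\newcommand{\ma}{\mathcal{A}}
\newcommand{\mb}{\mathcal{B}}
\newcommand{\me}{\mathcal{E}}
\newcommand{\mf}{\mathcal{F}}
\newcommand{\mg}{\mathcal{G}}
\newcommand{\mi}{\mathcal{I}}
\newcommand{\mj}{\mathcal{J}}
\newcommand{\mt}{\mathcal{T}}
\newcommand{\cl}{\mathcal{L}}
\newcommand{\km}{\mathfrak{M}}
\newcommand{\ku}{\mathfrak{U}}
\newcommand{\kw}{\mathfrak{W}}
\newcommand{\ts}{\mathbf{S}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\bc}{\mathbb{C}}
\newcommand{\z}{\Theta}
\newcommand{\ml}{M(L,0)}
\newcommand{\mlk}{M(L+K_X,0)}
\newcommand{\wtt}{W(2,0,2)}
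\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Ext}{\operatorname{Ext}}

\begin{document}
\title[Strange duality via an anticanonical curve]{Strange duality on rational surfaces via an anticanonical curve.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Yuan's theorem on Le Potier's strange duality for a Hirzebruch surface $\Sigma_e$. The duality pairs rank 2 sheaves with $c_1=0$, $c_2=2$ and 1-dimensional sheaves with determinant $L$ and Euler characteristic 0. Our induction step consists in adding the structure sheaf of an anticanonical curve as a direct summand. Besides all of Yuan's cases, the proof covers every nef $L$ on $\Sigma_e$ and every effective $L$ on $\Sigma_1$.
\end{abstract}
\maketitle

\section{Introduction.}
Let $X$ be a smooth complex projective rational surface, and let $H$ be an ample divisor with $K_X.H<0$. We write line bundles additively. A class in the Grothendieck group $K(X)$ is determined by its rank, determinant and Euler characteristic. Let $c^2_2=2[\mo_X]-2[\mo_x]$ and $u_L$ be the classes with invariants $(2,0,0)$ and $(0,L,0)$, and let $\wtt$ and $\ml$ be the moduli schemes of $H$-semistable sheaves in these classes.

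Each class gives a determinant line bundle on the moduli space of the other. The locus of pairs $(\me,\mf)$ with $H^0(\me\otimes\mf)\neq0$ then gives a linear map, recalled in \S\ref{deter},
\begin{equation}\label{sd}
SD_{2,L}:H^0(\wtt^L,\lambda_2(L))^{\vee}\ra H^0(\ml,\z_L^2(2)).
\end{equation}
Le Potier's strange duality conjecture predicts that maps of this kind are bijective. Its model is the duality on curves \cite{Bel,MO}, and cases on rational surfaces are treated in \cite{Da,Abe,GY}. Yuan proved that (\ref{sd}) is bijective on $\p^2$ \cite{Y1}, and for many $L$ on Hirzebruch surfaces \cite{Y3}. We prove the second result in the following stronger form.

\begin{thm}\label{main}
Let $X=\Sigma_e$, with fiber class $F$, a section $G$ with $G^2=-e$, and any polarization. Let $L=aG+bF$ be effective. Then $SD_{2,L}$ is injective, and its source has dimension $\sum_{n\geq0}\dim S^2H^0(L+nK_X)$. It is an isomorphism in each of the following cases:
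\begin{enumerate}
\item $L$ is nef, i.e. $b\geq ae$;
\item $b<e$;
\item $e=1$.
\end{enumerate}
\end{thm}

Theorem 1.1 of \cite{Y3} asserts the isomorphism when $\min\{a,b\}\leq1$, when $e\neq1$ and $L$ is ample, and when $e=1$ and $b\geq a+[a/2]$. All these cases are included above, because an effective $L$ with $\min\{a,b\}\leq1$ which is not nef has $e=1$ or $b<e$.

The proof in \cite{Y3}, the only earlier one we know, is an induction from $L+K_X$ to $L$. It compares the theta divisor of $\ml$ with $\mlk$ through a rational correspondence with a Hilbert scheme of points. Carrying sections across this correspondence takes a long series of codimension estimates, partly from \cite{Y2}, and the compatibility with $SD_{2,L}$ needs a separate argument. The sequel \cite{Y4} extends this induction to higher rank. On $\p^2$ there is also a proof by quiver representations \cite{Y5}.

We keep the induction and replace the correspondence by the morphism
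\[
j:\mlk\ra\ml,\qquad \mf\mapsto\mf\oplus\mo_C,
\]
where $C\in|-K_X|$ is fixed. Sections are simply pulled back by $j$, and the compatibility with $SD_{2,L}$ is the multiplicativity of determinants. To bound the kernel of $j^*$, we join a general point of the theta divisor of a Jacobian to the image of $j$ by a projective space on which $\z^2_L(2)$ is trivial. The only global property of $\ml$ needed in this step is integrality, which we prove directly. The proof of Theorem \ref{main} uses no Hilbert scheme of points, no strange duality in rank 1, and no deformation theory of quasi-bundles \cite{Abe}.

Several ideas are taken from Yuan. The induction, the restriction to the divisor $\ts$, and the use of $\mi_Z(L+K_X)$ to link two 1-dimensional sheaves come from \cite{Y1,Y3}. So does the semistability argument in Lemma \ref{key}. The description of $\ts$ by $\Hom(\me,\mo_X)\neq0$, and as the theta divisor of $\mo_C$, is in \cite[Proposition 3.1]{Y4}. Our proof of integrality adapts an argument of Le Potier \cite{LP} and the counts of extensions in \cite{Y2,Y3}. We prove everything that we need from these sources. Apart from standard facts on moduli of sheaves \cite{HL} and on Jacobians \cite{ACGH}, we quote only Walter's irreducibility theorem \cite{Wa} and, for case (2), the generators of the invariants of a quiver \cite{LBP}.

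In \S\ref{pre} we recall the definitions and prove three lemmas. The induction step is in \S\ref{inj} and \S\ref{ker}, and Theorem \ref{main} is proved in \S\ref{app}. Yuan also gives a conditional induction step which does not assume $-K_X$ effective. We do not need it, but we derive it in \S\ref{cond} for completeness.

\medskip
\noindent\emph{Notations.}
\begin{itemize}
\item A sheaf is \emph{acyclic} if all its cohomology groups vanish.
\item The \emph{support} of a pure 1-dimensional sheaf is its Fitting support, and $\pi:\ml\ra|L|$ is the support morphism.
\item $M(0,0)$ is a point, the zero sheaf. If $L$ is not effective, $\ml$ is empty.
\item Dimensions of families of sheaves are dimensions of stacks.
\item $w(L)$ and $m(L)$ are the dimensions of the source and the target of $SD_{2,L}$, and $q(L)=\dim S^2H^0(X,L)$.
\end{itemize}

\section{Preliminaries.}\label{pre}

\subsection{Determinant line bundles.}\label{deter}
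For a flat family $\mathscr A$ of sheaves on $X$ and $v\in K(X)$, put $\lambda_{\mathscr A}(v)=(\det R\Gamma(\mathscr A\otimes v))^{-1}$. Here $R\Gamma$ is the derived direct image to the base, and the tensor product is derived. On a stack of semistable sheaves, this line bundle descends to the moduli space near a point $[\bigoplus\ma_i]$, with $\ma_i$ stable, if and only if $\chi(\ma_i\otimes v)=0$ for all $i$ \cite[Theorem 4.2.15 and \S8.1]{HL}. Where it descends, it has the same sections on the stack and on the moduli space. In particular, the vanishing of a section at a sheaf then depends only on the S-equivalence class.

Consider a perfect complex whose fibers have Euler characteristic 0 and cohomology only in degrees 0 and 1. Locally it is a square matrix, and the determinants of these matrices glue to a section of its inverse determinant line bundle. We call this section the \emph{determinant} of the complex. It vanishes exactly where the fiber has cohomology, commutes with base change, and is multiplicative in exact triangles of such complexes.

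On $\ml$, the class $[\mo_X]$ gives a line bundle $\z_L$, and $r[\mo_X]-n[\mo_x]$ gives $\z^r_L(n):=\z_L^{\otimes r}\otimes\pi^*\mo_{|L|}(n)$. The determinant of $R\Gamma(\mf)$ is a section $\theta$ of $\z_L$, with zero scheme $D_{\z_L}$.

Let $\kw$ be the stack of semistable sheaves of class $c^2_2$. The class $u_L$ gives a line bundle $\lambda_2(L)$ on $\kw$, additive in $L$. We denote by $\wtt^L$ the open subset of $\wtt$ to which it descends, and $H^0(\lambda_2(L))$ means sections over this subset. It contains all the points $[\mi_x\oplus\mi_y]$ with $x,y\in X$.

The determinant of $R\Gamma(\me\otimes\mf)$ is a section
\[
\sigma_L\in H^0(\lambda_2(L))\otimes H^0(\ml,\z^2_L(2)),
\]
well defined up to a scalar, and $SD_{2,L}$ is by definition contraction with $\sigma_L$ (see \cite[\S2]{Da}). Fixing $\mf$ gives a section $\sigma_{\mf}\in H^0(\lambda_2(L))$. A linear form in the kernel of $SD_{2,L}$ vanishes on every $\sigma_\mf$.

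\subsection{Some sheaves in $\ml$.}
A sheaf of class $u_L$ is semistable if and only if all its subsheaves have $\chi\leq0$. In particular, acyclic sheaves of class $u_L$ are semistable.

\begin{lemma}\label{acyc}
Every curve in $|L|$ is the support of an acyclic sheaf.
\end{lemma}
\begin{proof}
For an integral curve of geometric genus $g$, push forward a line bundle of degree $g-1$ without sections from the normalization. In general take a direct sum of such sheaves.
\end{proof}

\begin{lemma}\label{key}
Let $\mj$ be a torsion-free sheaf of rank 1 and determinant $L+K_X$, with $h^0(\mj)=\chi(\mj)=1$. Then the cokernel $\mf_\psi$ of every nonzero map $\psi:K_X\ra\mj$ is semistable of class $u_L$. If a section of $\z^2_L(2)$ vanishes at one $\mf_\psi$, it vanishes at all of them.
\end{lemma}
\begin{proof}
The class is $u_L$ because $\chi(K_X)=1$. Since $H^0(K_X)=H^1(K_X)=0$, we have $h^0(\mf_\psi)=1$. Let $0\neq\mf'\subset\mf_\psi$. Its preimage in $\mj$ is an extension of $\mf'$ by $K_X$ which is torsion-free, hence not split. By Serre duality $h^1(\mf')\geq1\geq h^0(\mf')$. So $\mf_\psi$ is semistable.

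Let $\p$ be the projective space of lines in $\Hom(K_X,\mj)$. The $\mf_\psi$ form a flat family $\mathscr F$ over $\p$, with
\[
0\ra K_X\boxtimes\mo_\p(-1)\ra\mj\boxtimes\mo_\p\ra\mathscr F\ra0.
\]
The pullback of $\z^2_L(2)$ to $\p$ is $\lambda_{\mathscr F}(c^2_2)=\mo_\p(-\chi(K_X\otimes c^2_2))=\mo_\p$, whose sections are constant.
\end{proof}

Taking $\mj=\mo_X$, we see that $\mo_C$ is semistable of class $u_{-K_X}$ for every $C\in|-K_X|$.

\subsection{The divisor $\ts$.}
Let $\me\in\kw$. Semistability and $K_X.H<0$ give $H^0(\me)=H^2(\me)=0$ and $\Ext^2(\me,\me)=0$. So $\me$ is acyclic and $\kw$ is smooth. Also $H^0(\me(K_X))=0$ and $\chi(\me(K_X))=0$. Hence the complex $R\Gamma(\me(K_X))[1]$ has a determinant $\tau$. As $\me$ is acyclic and $u_{-K_X}=[\mo_X]-[K_X]$, this is a section of $\lambda_2(-K_X)$ on $\kw$. By Serre duality $\tau$ is also the determinant of $R\Hom(\me,\mo_X)$. Let $\ts\subset\kw$ be its zero scheme.

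\begin{lemma}\label{div}
$\ts$ is a reduced divisor. It consists of the sheaves that are S-equivalent to some $\mi_x\oplus\mi_y$.
\end{lemma}
\begin{proof}
Such sheaves have a nonzero map to $\mo_X$, so they lie in $\ts$. Conversely let $\phi:\me\ra\mo_X$ be nonzero. By semistability its image and kernel are ideal sheaves $\mi_Z$ and $\mi_{Z'}$ of finite subschemes of total length 2, with $Z'\neq\emptyset$. If $Z=\emptyset$, pushing out along $\mi_{Z'}\subset\mo_X$ embeds $\me$ in $\mo_X^{2}$ with colength 2, because $H^1(\mo_X)=0$. Then $\me$ lies in a subsheaf $\mo_X\oplus\mi_y$ of colength 1, and we replace $\phi$ by the second projection. In either case we obtain an extension
\begin{equation}\label{ext}
0\ra\mi_x\ra\me\xrightarrow{\phi}\mi_y\ra0.
\end{equation}

We have $\Ext^2(\mi_y,\mi_x)=0$ and $\chi(\mi_y,\mi_x)=-1$. So locally on $X\times X$ the complex $R\Hom(\mi_y,\mi_x)$ is a map $V^0\ra V^1$ of vector bundles with $\operatorname{rk}V^1=\operatorname{rk}V^0+1$, and the total space of $V^1$ parametrizes all extensions (\ref{ext}). Thus the nonsplit extensions with $x\neq y$ are dense in $\ts$. Since $\kw$ is smooth, it suffices to show that $d\tau\neq0$ at such an $\me$.

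The sheaf $\mathcal Hom(\mi_y,\mi_x)=\mi_x$ is acyclic, so (\ref{ext}) does not split near $y$. There it is the Koszul resolution of $\mi_y$, and $\me$ is free at $y$. A map $\me\ra\mo_X$ that is nonzero on $\mi_x$ would split (\ref{ext}) near $y$. Hence $\Hom(\me,\mo_X)=\bc\phi$ and $\Ext^1(\me,\mo_X)\cong\bc$, and near this point $R\Hom(-,\mo_X)$ is the $1\times1$ matrix $(\tau)$. So $\tau$ vanishes on a first order deformation $\eta\in\Ext^1(\me,\me)$ exactly when $\phi$ extends to it, that is, when $\eta$ is killed by
\[
\Ext^1(\me,\me)\ra\Ext^1(\me,\mi_y)\ra\Ext^1(\me,\mo_X).
\]
The first map is onto because $\Ext^2(\me,\mi_x)=0$ by semistability. The second is onto because $\Ext^1(\me,\mo_y)=0$. Thus $d\tau\neq0$.
\end{proof}

The bundle $\lambda_2(-K_X)$ is trivial off $\ts$ and descends near each $[\mi_x\oplus\mi_y]$. So it descends everywhere, and $\wtt^{L+K_X}=\wtt^L$.

\section{The induction step for $SD_{2,L}$ and its application.}

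\subsection{On the sections of $\lambda_2(L)$.}\label{inj}
Let $\varphi:X\times X\ra\kw$ be given by the family $\mi_x\oplus\mi_y$.

\begin{prop}\label{seq}
For every $L$ there is an exact sequence
\[
0\ra H^0(\lambda_2(L+K_X))\xrightarrow{\ \tau\ }H^0(\lambda_2(L))\xrightarrow{\ \varphi^*}S^2H^0(X,L)\ra0,
\]
and the sections $\varphi^*\sigma_\mf$ with $\mf\in\ml$ span the last term. In particular $w(L)=w(L+K_X)+q(L)$.
\end{prop}
\begin{proof}
The sequence $0\ra\mi_\Delta\ra\mo_{X\times X}\ra\mo_\Delta\ra0$ gives $\lambda_{\mi_\Delta}(u_L)\cong\det u_L=L$. So $\varphi^*\lambda_2(L)\cong L\boxtimes L$. By Lemma \ref{div}, a section is killed by $\varphi^*$ if and only if it vanishes at all points of $\ts$, and this holds if and only if it is divisible by $\tau$.

The isomorphism $\mi_x\oplus\mi_y\cong\mi_y\oplus\mi_x$ lifts the involution of $X\times X$ to $L\boxtimes L$, and this lift fixes all sections pulled back from $\kw$. Any lift is a constant multiple of the usual one. Hence the image of $\varphi^*$ lies in a single eigenspace of the transposition of $H^0(L)^{\otimes2}$.

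Let $0\neq f\in H^0(L)$, and let $\mf$ be an acyclic sheaf with support $\{f=0\}$ (Lemma \ref{acyc}). The sequence above identifies $R\Gamma(\mi_\Delta\otimes\mf)$, as a complex on $X$, with $\mf[-1]$. Its determinant is $f$, by the definition of the Fitting support. So $\varphi^*\sigma_\mf=f\otimes f$ up to a nonzero scalar, and these tensors span $S^2H^0(L)$.
\end{proof}

From now until the end of \S\ref{app} we assume that $-K_X$ is effective. Fix $C\in|-K_X|$, and let $j:\mlk\ra\ml$ be the morphism $\mf\mapsto\mf\oplus\mo_C$. Then $j^*\z^2_L(2)\cong\z^2_{L+K_X}(2)$.

\begin{coro}\label{injective}
If $SD_{2,L+K_X}$ is injective, then so is $SD_{2,L}$.
\end{coro}
\begin{proof}
Every $\me\in\kw$ is acyclic, so $R\Gamma(\me\otimes\mo_C)\cong R\Gamma(\me(K_X))[1]$ and $\sigma_{\mo_C}=\tau$. Hence $j^*\sigma_L=\tau\,\sigma_{L+K_X}$. If $SD_{2,L}(\xi)=0$, it follows that $SD_{2,L+K_X}(\xi\circ\tau)=0$, so $\xi$ vanishes on the multiples of $\tau$. It also vanishes on every $\sigma_\mf$. By Proposition \ref{seq}, $\xi=0$.
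\end{proof}

\subsection{On the kernel of $j^*$.}\label{ker}
We consider the following condition on an effective $L\neq0$.

\smallskip
$(*)$ \emph{$\ml$ is integral. The general curve in $|L|$ is smooth, and it is either connected or a union of rational curves.}

\begin{prop}\label{kernel}
Assume $(*)$. Every section $s$ of $\z^2_L(2)$ with $j^*s=0$ has the form $\theta^2\pi^*h$ with $h\in H^0(\mo_{|L|}(2))$. In particular $m(L)\leq m(L+K_X)+q(L)$.
\end{prop}
\begin{proof}
On $M^\circ:=\ml\setminus D_{\z_L}$, the quotient $s/\theta^2$ is a section of $\pi^*\mo_{|L|}(2)$. We claim that it is constant on the fiber over a general $D\in|L|$. If the components of $D$ are rational, the fiber is one point. So let $D$ be smooth and connected of genus $g\geq1$. The sheaves with support $D$ are then parametrized by $\operatorname{Pic}^{g-1}(D)$. There $\theta$ cuts out Riemann's theta divisor, which is integral and has $h^0(\operatorname{Pic}^{g-1}(D),\z_L)=1$ \cite[Chapters I and IV]{ACGH}.

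A general point of this divisor is a line bundle $\omega_D(-Z)$ with $h^0=1$, where $Z$ is an effective divisor of degree $g-1$ on $D$. Put $\mj=\mi_Z(L+K_X)$. The equation of $D$ gives an exact sequence
\[
0\ra K_X\ra\mj\ra\omega_D(-Z)\ra0,
\]
so $h^0(\mj)=\chi(\mj)=1$. The equation of $C$ and the section of $\mj$ give a second map $\psi:K_X\ra\mo_X\ra\mj$, whose cokernel is an extension
\[
0\ra\mo_C\ra\mf_\psi\ra\mj/\mo_X\ra0.
\]
By Lemma \ref{key}, $\mf_\psi$ is semistable. Since $\chi(\mo_C)=0$, so is $\mj/\mo_X$, and $\mf_\psi$ is S-equivalent to $j(\mj/\mo_X)$. Thus $s$ vanishes at $\mf_\psi$, and by Lemma \ref{key} it vanishes at $\omega_D(-Z)$. Therefore on $\operatorname{Pic}^{g-1}(D)$ the section $s$ is divisible by $\theta$. The quotient is a section of $\z_L$, hence a constant multiple of $\theta$. This proves the claim.

As $M^\circ$ is a complex variety, the claim gives $s/\theta^2=\pi^*(h_1/h_2)$ for coprime forms $h_1,h_2$ on $|L|$ with $\deg h_1-\deg h_2=2$. By Lemma \ref{acyc} the map $M^\circ\ra|L|$ is onto, so $h_1$ vanishes wherever $h_2$ does. Hence $h_2$ is constant, and $s=\theta^2\pi^*(h_1/h_2)$ on the integral scheme $\ml$.
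\end{proof}

\begin{thm}\label{step}
Assume that $-K_X$ is effective and that $(*)$ holds. If $SD_{2,L+K_X}$ is an isomorphism, then so is $SD_{2,L}$.
\end{thm}
\begin{proof}
The map is injective by Corollary \ref{injective}. Propositions \ref{kernel} and \ref{seq} give $m(L)\leq w(L+K_X)+q(L)=w(L)$.
\end{proof}

\subsection{Hirzebruch surfaces.}\label{app}
Let $X=\Sigma_e$, with ruling $p:X\ra\p^1$. We fix the section $G$ and a disjoint section $G'\in|G+eF|$. Every integral curve other than $G$ is nef, and has positive intersection with $G+F$ and with $-K_X=2G+(e+2)F$.

Write $\mu=\chi/(c_1.H)$ for the slope of a 1-dimensional sheaf. Let $\mf_1,\mf_2$ be semistable with $\mu(\mf_1)\geq\mu(\mf_2)$, and let $N$ be a divisor of positive degree on each component of the support of $\mf_2$. Then
\begin{equation}\label{van}
\Ext^2(\mf_2,\mf_1(K_X+N))^\vee=\Hom(\mf_1,\mf_2(-N))=0,
\end{equation}
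since the image $\mg$ of a nonzero map would have $\mu(\mf_1)\leq\mu(\mg)<\mu(\mg(N))\leq\mu(\mf_2)$.

\begin{prop}\label{integral}
Every nef $L\neq0$ satisfies $(*)$.
\end{prop}
\begin{proof}
The system $|L|$ has no base points, so its general member is smooth. It is connected if $L^2>0$, and a union of fibers of a ruling otherwise. It remains to prove that the stack $\km$ of semistable sheaves of class $u_L$ is integral. Let $\ku\subset\km$ be the open substack where the support does not contain $G$. By (\ref{van}) with $N=-K_X$, it is smooth of dimension $-\chi(\mf,\mf)=L^2$. The analogous statement holds for any determinant and Euler characteristic.

\emph{Step 1: $\km$ is reduced and $\ku$ is dense in it.}
Suppose that $G$ has multiplicity $k\geq1$ in the support of $\mf\in\km$. Let $\mg_0\subset\mf$ be the largest subsheaf that vanishes off $G$. Let $\mg_1,\dots,\mg_n$ be the Harder--Narasimhan factors of the pure sheaf $\mf/\mg_0$, in order of decreasing slope, and put $L_i=c_1(\mg_i)$. For $i\geq1$ the support of $\mg_i$ does not contain $G$, so $L_i$ is nef and $\mg_i$ moves in a family of dimension $L_i^2$.

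The surface $X\setminus G'$ is the total space of $\mo_{\p^1}(-e)$. So $\mg_0$ is determined by the rank $k$ bundle $\mb=p_*\mg_0$ and a nilpotent map $\mb\ra\mb(-e)$. After multiplication by a fixed nonzero section of $\mo_{\p^1}(e)$, these maps form a proper closed subset of $\End\mb$. As $\dim\End\mb=\dim\Aut\mb$, the sheaves $\mg_0$ with a given $\mb$ form a family of dimension at most $-1$.

For $i<i'$ we have $\Ext^2(\mg_{i'},\mg_i)=0$. This is (\ref{van}) if $i\geq1$, and for $i=0$ it holds because the supports have no common component. Extensions of a fixed sheaf $\ma''$ by a fixed sheaf $\ma'$ form a stack of dimension $\dim\Ext^1(\ma'',\ma')-\dim\Hom(\ma'',\ma')$. When $\Ext^2(\ma'',\ma')=0$ this is $-\chi(\ma'',\ma')=c_1(\ma').c_1(\ma'')$. So for each of the countably many choices of $\mb$ and of the classes of the $\mg_i$, the sheaves $\mf$ form a family of dimension at most
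\begin{align*}
-1+\sum_{i\geq1}L_i^2+\sum_{0\leq i<i'}L_i.L_{i'}
&\leq-1+(L-kG)^2+kG.(L-kG)\\
&=L^2-1-kG.L<L^2.
\end{align*}
By deformation theory, $\km$ has dimension at least $L^2$ at each point, and it is a local complete intersection where equality holds \cite[Proposition 2.2.8]{HL}. Hence $\ku$ is dense, and $\km$ is a generically smooth local complete intersection. So it is reduced.

\emph{Step 2: $\ku$ is irreducible.}
Let $x\in X$ and $\mf\in\ku$. In the very ample system $|G+(e+1)F|$, choose a smooth curve $A\cong\p^1$ through $x$ that is not a component of the support of $\mf$. The map
\[
\Ext^1_X(\mf,\mf)\ra\Ext^1_X(\mf,\mf|_A)=\Ext^1_A(\mf|_A,\mf|_A)
\]
is onto, because $\Ext^2(\mf,\mf(-A))=0$ by (\ref{van}) with $N=G+F$. So near $\mf$, restriction to $A$ is a smooth morphism from $\ku$ to the stack of sheaves of length $L.A$ on $A$. Locally this is the stack of square matrices modulo conjugation, and matrices of corank at least 2 have codimension 4. Thus for each $x$ the locus where $\dim(\mf\otimes\mo_x)\geq2$ has codimension at least 4 in $\ku$. The union of these loci over $x\in X$ has codimension at least 2.

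A sheaf outside this union is a line bundle on its support $D$. As $H^2(\mo_D)=0$, it deforms along with $D$ to a line bundle on a smooth curve. So the sheaves with smooth support are dense in $\ku$. They form a stack that is smooth over an open subset of $|L|$. Its fibers are irreducible, being parametrized by products of the varieties $\operatorname{Pic}^{g-1}$ of the components of the curve. Hence $\ku$ is irreducible.
\end{proof}

The next lemma is needed only for the degenerate case (2) of Theorem \ref{main}. The point is to exclude nilpotents in $\ml$.

\begin{lemma}\label{small}
If $L=aG+bF$ is effective and $b<e$, then $m(L)=q(L)$.
\end{lemma}
\begin{proof}
Let $\mf$ be semistable of class $u_L$. A nonzero section of $\mf$ would generate a subsheaf $\mo_{D}$, where $D$ and $L-D$ are effective divisors. As $L+K_X$ is not effective, $h^1(\mo_D)=h^0(D+K_X)=0$ and $\chi(\mo_D)>0$, which is impossible. So $\mf$ is acyclic and $\theta$ trivializes $\z_L$. It is enough to prove $\pi_*\mo_{\ml}=\mo_{|L|}$. Every curve in $|L|$ is the sum of $aG$ and $b$ fibers.

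Acyclicity gives $R^1p_*\mf=0$ and $p_*\mf=U\otimes\mo(-1)$ with $\dim U=a$. Put $\mb=p_*(\mf(G'))$. Multiplication by the equations $z'$ of $G'$ and $z$ of $G$ gives
\[
0\ra U\otimes\mo(-1)\xrightarrow{\alpha}\mb\ra\mt\ra0,\qquad \beta:U\otimes\mo(e-1)\ra\mb,
\]
where $\mt=\mf(G')|_{G'}$ has length $b$. The resolution of the diagonal of $X\times_{\p^1}X$ recovers $\mf$ from these data:
\[
0\ra U\otimes\mo_X(-G-F)\xrightarrow{z\alpha-z'\beta}p^*\mb\ra\mf(G')\ra0.
\]
Conversely, for any such data $z\alpha-z'\beta$ is injective, since it is injective on $G'$, and the sequence defines an acyclic sheaf $\mf$ of class $u_L$. The two constructions are inverse to each other and commute with base change in flat families.

Choose a coordinate $t$ on $\p^1$, and work over the chart $\mathbb A^b\subset|L|$ where $\mt$ avoids $\infty$. Then $\mt$ is a vector space $V$ with an endomorphism $T$, and the coordinates on the chart are the coefficients of the characteristic polynomial of $T$. The map $\beta$ induces a map $P:U\ra V$. By Serre duality the class of the extension $\mb$ is a map $P':V\ra U$. A given $P$ lifts to some $\beta$ if and only if its Yoneda product with this class vanishes in $\End U\otimes H^1(\mo(-e))$, that is,
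\[
P'T^iP=0\qquad(0\leq i\leq e-2).
\]
The lift is unique because $H^0(\mo(-e))=0$. So the functions on $\pi^{-1}(\mathbb A^b)$ are the $GL(U)\times GL(V)$-invariant functions on the scheme of triples $(T,P,P')$ defined by these equations.

In characteristic 0 the invariants of a quiver are generated by the traces along oriented cycles \cite[Theorem 1]{LBP}, and by reductivity the same holds on an invariant closed subscheme. Since $b-1\leq e-2$, the Cayley--Hamilton theorem gives $P'T^iP=0$ for all $i$ on our scheme. Only the traces of the powers of $T$ remain, and they generate the coordinate ring of $\mathbb A^b$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Walter's theorem \cite[Theorem 1]{Wa} says that on a ruled surface with fiber class $F$, a nonempty moduli space of $H$-semistable sheaves with fixed rank $r\geq2$ and fixed Chern classes is irreducible if $H.(K_X+F)<0$. On $\Sigma_e$ this inequality holds for every $H$, so $\wtt$ is integral.

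Suppose that $L$ is not effective. Then no $L+nK_X$ with $n\geq0$ is effective. By Proposition \ref{seq}, a section of $\lambda_2(L)$ is divisible by every power of $\tau$. Since $\tau$ has zeros on $\wtt^L$, the section is zero. Thus $w(L)=m(L)=0$. Starting from such $L$, Corollary \ref{injective} and Proposition \ref{seq} show that $SD_{2,L}$ is injective for every $L$, and that
\begin{equation}\label{w}
w(L)=\sum_{n\geq0}q(L+nK_X).
\end{equation}

It remains to prove $m(L)\leq w(L)$ in the three cases. We use induction on $L.H$. If $L=0$ or $b<e$, then $m(L)=q(L)\leq w(L)$, trivially or by Lemma \ref{small}.

Let $L\neq0$ be nef. If $L+K_X$ is effective and $e\neq1$, then $L+K_X$ is nef. Indeed this is automatic for $e=0$, and for $e\geq2$ we have $(L+K_X).G=L.G+e-2\geq0$. So for every $e$ the map $SD_{2,L+K_X}$ is already known to be an isomorphism. Proposition \ref{integral} and Theorem \ref{step} give the result for $L$.

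Finally let $e=1$ and $L.G<0$. Now $-K_X$ is ample, so by (\ref{van}) there is no $\Ext^2$ between semistable 1-dimensional sheaves with $\chi=0$. Hence the moduli stack is smooth and $\ml$ is reduced. Moreover every $\mf\in\ml$ contains $\mo_G(-1)$, because $\chi(\mo_G(-1),\mf)=-G.L>0$. So the morphism $M(L-G,0)\ra\ml$ that adds a summand $\mo_G(-1)$ is onto, and pullback of sections along it is injective. By induction and (\ref{w}),
\[
m(L)\leq m(L-G)\leq w(L-G)\leq w(L).\qedhere
\]
\end{proof}

\subsection{The conditional step on an arbitrary rational surface.}\label{cond}
We no longer assume that $-K_X$ is effective. Yuan's conditional result \cite[Theorem 3.13]{Y3} has hypotheses that provide a substitute for $j^*$. We show that it also follows quickly from Proposition \ref{seq}. The construction of the substitute is Yuan's.

Let $L\neq0$ and $L+K_X$ be effective, and put $\ell=L.(L+K_X)/2$. For $Z\in X^{[\ell]}$ the sheaf $\mj_Z=\mi_Z(L+K_X)$ has $\chi=1$ and $h^2=0$. Let $Q_2$ be the scheme of pairs formed by $Z$ and a nonzero section of $\mj_Z$ up to a scalar. The projection $\rho_2:Q_2\ra X^{[\ell]}$ is onto, and it is an isomorphism over the open set where $h^0(\mj_Z)=1$.

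Let $D^o\subset D_{\z_L}$ be the open subscheme where $\mf$ has integral support, $h^1(\mf)=1$ and $h^1(\mf(-K_X))=0$. A nonsplit extension of a pure sheaf $\mf$ with integral support by a line bundle $N$ is torsion-free. Indeed a nonzero torsion subsheaf $\mt$ would embed in $\mf$ with finite colength, and $\Ext^1(\mf/\mt,N)=0$ would force a splitting. So the unique nonsplit extension of $\mf\in D^o$ by $K_X$ is some $\mj_Z$. In a family over $D^o$ the complex $R\Gamma(\mf)$ is locally the zero $1\times1$ matrix, so these extensions form a flat family. They define a morphism $\rho_1:D^o\ra X^{[\ell]}$.

\begin{thm}\label{conditional}
Assume the following.
\begin{enumerate}
\item[(a)] $h^0(\ml,\z_L(2))\leq q(L)$.
\item[(b)] $D_{\z_L}$ is a Cartier divisor in which $D^o$ is schematically dense.
\item[(c)] On some open $Q\subset Q_2$ the sheaves $\mj_Z/\mo_X$ are semistable, and the induced map $\gamma:Q\ra\mlk$ satisfies $\gamma_*\mo_Q=\mo_{\mlk}$.
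\item[(d)] $\mo_{X^{[\ell]}}\ra\rho_{1*}\mo_{D^o}$ is an isomorphism at each point of $\rho_1(D^o)\cup\rho_2(Q)$.
\end{enumerate}
If $SD_{2,L+K_X}$ is an isomorphism, then so is $SD_{2,L}$.
\end{thm}
\begin{proof}
By (c), $\gamma$ is dominant, so its image contains an acyclic sheaf. At such a point $h^0(\mj_Z)=1$. Hence $\rho_2(Q)$ is dense in $X^{[\ell]}$, and by (d) so is $\rho_1(D^o)$. Let $\cl$ be the determinant line bundle of $c^2_2$ for the family $\mj_Z$. Since $\chi(c^2_2\otimes K_X)=\chi(c^2_2)=0$, we have $\rho_1^*\cl\cong\z^2_L(2)|_{D^o}$ and $\rho_2^*\cl|_Q\cong\gamma^*\z^2_{L+K_X}(2)$.

Let $s$ be a section of $\z_L^2(2)$. By (d), $s|_{D^o}=\rho_1^*s'$ for a unique rational section $s'$ of $\cl$, and $s'$ is regular along $\rho_2(Q)$. By (c), $\rho_2^*s'|_Q$ descends to $\mlk$. If the result is zero, then $s'=0$, and $s$ is divisible by $\theta$ by (b). So (a) gives $m(L)\leq m(L+K_X)+q(L)=w(L)$.

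It remains to prove injectivity. Since $\me\in\kw$ is acyclic, $R\Gamma(\me\otimes\mj_Z)\cong R\Gamma(\me\otimes(\mj_Z/\mo_X))$. So the first complex has a determinant $\sigma'$, which is a section of $\lambda_2(L+K_X)\boxtimes\cl$, and $\rho_2^*\sigma'=\gamma^*\sigma_{L+K_X}$ over $Q$. For $\mf=\mj_Z/K_X$ in $D^o$, multiplicativity gives $\sigma_\mf=\tau\sigma'_Z$. Now let $SD_{2,L}(\xi)=0$. The contraction of $\sigma'$ with $\xi\circ\tau$ vanishes on $\rho_1(D^o)$, hence everywhere. So $\gamma^*SD_{2,L+K_X}(\xi\circ\tau)=0$, and therefore $\xi\circ\tau=0$. Proposition \ref{seq} gives $\xi=0$ as before.
\end{proof}

\begin{rem}
The hypotheses of \cite[Theorem 3.13]{Y3}, called \textbf{CA} and \textbf{CB} or \textbf{CB}$'$ there, give (a)--(d) as follows. Condition \textbf{CA} is strange duality in rank 1, which gives equality in (a). Part (1) of \textbf{CB} and \textbf{CB}$'$ is (b), with density understood scheme-theoretically, as it is used there. The extensions above identify $D^o$ with Yuan's scheme $Q_1^o$, so parts (3) and $(3')$ are (d), with $Q=Q_2^o$ or $Q_2'$.

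The remaining parts say that $\mlk$ satisfies Serre's condition $S_2$, and that over the complement of a subset of codimension at least 2 the spaces $\p\Ext^1(\mf,\mo_X)$ form a nonempty projective bundle on the Quot scheme. The locus of torsion-free extensions in this bundle has quotient $Q$. Under \textbf{CB} this locus is the whole bundle. Under \textbf{CB}$'$ the bundle is smooth and the complement of the locus has codimension at least 2. In both cases (c) follows by extending functions across codimension 2.
\end{rem}

\end{document}
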